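\documentclass[10pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Bin}{\operatorname{Bin}}

\title{\Large\bf An elementary proof that $4/9$ is a non-jump for $3$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Liu and Mubayi that $4/9$ is a non-jump for $3$-uniform hypergraphs. Their proof combines a Lagrangian bound for cones over sparse $3$-graphs of codegree at most two with a deep existence theorem for Steiner triple systems of high cogirth. We extend the bound to codegree three by a shorter argument, which uses the optimality condition at just two vertices. Once codegree three is allowed, a first-moment calculation replaces the design theory.
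\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{$r$-graph} $H$ is a family of $r$-element subsets, called edges, of a finite set $V(H)$. Its number of edges is $|H|$, and $H[S]$ is the subgraph induced by $S\subseteq V(H)$. For a non-empty family $\mathcal F$ of $r$-graphs, $\ex(n,\mathcal F)$ denotes the largest size of an $n$-vertex $r$-graph containing no member of $\mathcal F$. The ratio $\ex(n,\mathcal F)/\binom nr$ converges~\cite{KNS}, and its limit $\pi(\mathcal F)$ is the \emph{Tur\'an density} of $\mathcal F$. We say that $\alpha\in[0,1)$ is a \emph{non-jump} for $r$-graphs if every interval $(\alpha,\alpha+c)$ with $c>0$ contains the Tur\'an density of some, possibly infinite, family of $r$-graphs. The remaining numbers in $[0,1)$ are \emph{jumps}.

By the Erd\H{o}s--Stone theorem~\cite{ES}, graphs have no non-jumps. Erd\H{o}s~\cite{Erdos} showed that $r$-graphs have none below $r!/r^r$, and he asked whether they have any at all. Frankl and R\"odl~\cite{FR} found examples for each $r\ge3$. For $3$-graphs, Baber and Talbot~\cite{BT} later found jumps above $2/9$. The smallest known non-jump was lowered to $5/9$ by Frankl, Peng, R\"odl and Talbot~\cite{FPRT}, to $12/25$ by Yan and Peng~\cite{YP}, and to $\frac6{121}(5\sqrt5-2)=0.4552\ldots$ by Shaw~\cite{Shaw}. Shaw also showed that his formulation of the Frankl--R\"odl method can go no lower. Liu and Mubayi passed this barrier with the following result.

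\begin{theorem}[Liu and Mubayi~\cite{LM}]\label{thm:main}
For $3$-graphs, $4/9$ is a non-jump.
\end{theorem}

They conjectured that the non-jumps for $3$-graphs are exactly the numbers in $[4/9,1)$. Liu and Pikhurko~\cite{LP} then found an interval of Tur\'an densities ending at $1$, and a recent preprint of Li and Liu~\cite[Theorem~1.1(iii)]{LL} extends this interval down to $4/9$. That stronger statement also implies Theorem~\ref{thm:main}; we do not use it and have not examined its proof. For recent progress in higher uniformities, see Gillott and Shaw~\cite{GS}.

The aim of this note is to prove Theorem~\ref{thm:main} from first principles. We keep the framework of~\cite{LM}. Take a $3$-graph $Q$ on $t$ vertices, and form its cone by joining a new vertex to every pair. If $|Q|>t^2/4$, the cone has Lagrangian above $4/9$. The task is to choose $Q$ so that no small subgraph of the cone does.

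Liu and Mubayi do this in two steps. First, they prove that it suffices for $Q$ to be locally sparse with all codegrees at most two. This step introduces a piecewise threshold function, splits according to the $\ell^2$-norm of the weighting, and analyses a second optimization problem. Next, they take $Q$ to be the union of two Steiner triple systems of high cogirth. These come from a theorem of Delcourt and Postle~\cite{DP}, proved by refined absorption.

We replace both steps. Our main observation is that the optimality conditions at the apex and at the heaviest other vertex, combined with a standard bound for sparse $3$-graphs, already give the cone estimate. The argument needs no case distinction, and it works for codegree three. This extra room makes $Q$ easy to find: order the triples at random, keep the early triples that are among the first three through each of their pairs, and delete the few edges lying in small dense sets.

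Section~\ref{sec:prelim} fixes notation and recalls two standard facts. The cone estimate is proved in Section~\ref{sec:local}. In Section~\ref{sec:main} we construct $Q$ and deduce Theorem~\ref{thm:main}, and Section~\ref{sec:remarks} comments on the role of the codegree bound. The Appendix supplies a proof of the non-jump criterion.

\section{Preliminaries}\label{sec:prelim}

Let $H$ be a $3$-graph, and let $\mathbf x=(x_v)_{v\in V(H)}$ be a \emph{weighting}, that is, a vector of non-negative reals. Put
\[
 w_H(\mathbf x)\coloneqq\sum_{ijk\in H}x_ix_jx_k .
\]
The (normalized) \emph{Lagrangian} $\lambda(H)$ is the maximum of $6w_H(\mathbf x)$ over weightings of total weight $1$. It does not increase on passing to a subgraph. Lagrangians detect non-jumps through the following criterion of Frankl and R\"odl~\cite{FR}, which we prove in the Appendix.

\begin{lemma}\label{lem:criterion}
A number $\alpha\in[0,1)$ is a non-jump for $3$-graphs provided that, for each $m$, some $3$-graph $G$ has $\lambda(G)>\alpha$ while all its subgraphs on at most $m$ vertices have Lagrangian at most $\alpha$.
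\end{lemma}

Our calculation is neatest with total weight $3$. By homogeneity, $\lambda(H)\le4/9$ if and only if $w_H(\mathbf x)\le2$ for all weightings of total weight $3$. In this scaling the usual optimality condition (see~\cite{FR}) reads as follows.

\begin{lemma}\label{lem:opt}
If $\mathbf x$ maximizes $w_H$ among weightings of total weight $3$, then every vertex $v$ with $x_v>0$ satisfies
\[
 \sum_{jk\colon vjk\in H}x_jx_k=w_H(\mathbf x).
\]
\end{lemma}

\begin{proof}
The left side is the partial derivative $\partial_vw_H(\mathbf x)$. It takes the same value $L$ at all vertices of positive weight, since otherwise moving a little weight between two of them would increase $w_H$. Hence $3L=\sum_vx_v\,\partial_vw_H(\mathbf x)=3w_H(\mathbf x)$.
\end{proof}

The remaining terminology is that of~\cite{LM}. The \emph{codegree} of a pair of vertices in a $3$-graph $Q$ is the number of edges containing it, and $\Delta_2(Q)$ is the largest codegree. We say that $Q$ is \emph{sparse} if every set of $s\ge2$ vertices contains at most $s-2$ edges. The $3$-graph $\cone(Q)$ has one additional vertex $v_0$, the \emph{apex}. Its edges are those of $Q$ together with all triples $v_0ij$, where $i,j\in V(Q)$ are distinct.

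\section{The local Lagrangian estimate}\label{sec:local}

This section proves the following theorem. Under the stronger hypothesis $\Delta_2(Q)\le2$, it is~\cite[Theorem~3.1]{LM}.

\begin{theorem}\label{thm:cone}
If $Q$ is sparse and $\Delta_2(Q)\le3$, then $\lambda(\cone(Q))\le4/9$.
\end{theorem}

\subsection{A bound from sparsity}

Sparsity enters only through the next lemma, a familiar part of the Frankl--R\"odl method~\cite{FR,FPRT}.

\begin{lemma}\label{lem:sparse}
Let $Q$ be a sparse $3$-graph on $\{1,\dots,N\}$, where $N\ge2$, and let $x_1\ge\dots\ge x_N\ge0$. Then
\[
 w_Q(\mathbf x)\le x_1x_2(x_3+\dots+x_N).
\]
\end{lemma}

\begin{proof}
List the edges as $e_1,e_2,\dots$ so that their largest elements are non-decreasing. If $k$ is the largest element of $e_i$, then $\{1,\dots,k\}$ contains $e_1,\dots,e_i$, and sparsity gives $k\ge i+2$. Thus $e_i$ contributes at most $x_1x_2x_{i+2}$. Now sum over $i$.
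\end{proof}

\subsection{The apex and the heaviest vertex}

In a counterexample to Theorem~\ref{thm:cone}, write the apex weight as $1-\varepsilon$. Sparsity will bound $\varepsilon$ from above, the codegree condition will bound it from below, and the two bounds will be incompatible.

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Choose a weighting of total weight $3$ that maximizes $w_{\cone(Q)}$, and suppose that the maximum $P$ exceeds $2$. Let $a$ be the weight of the apex. Label the vertices of $Q$ so that their weights are $x_1\ge\dots\ge x_N$. Since $P>0$, we have $N\ge2$ and $x_1>0$. Set
\[
 b\coloneqq\sum_{i=1}^Nx_i=3-a,\qquad
 \sigma\coloneqq\sum_{i=1}^Nx_i^2,\qquad
 q\coloneqq w_Q(x_1,\dots,x_N),\qquad
 u\coloneqq\frac{x_1+x_2}{2}.
\]
By Lemma~\ref{lem:sparse} and the AM--GM inequality,
\begin{equation}\label{eq:q}
 q\le u^2(b-2u)\le(b/3)^3\le1 .
\end{equation}
In particular $P\ne q$, so $a>0$.

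Lemma~\ref{lem:opt} at the apex gives
\begin{equation}\label{eq:apex}
 2P=2\sum_{i<j}x_ix_j=b^2-\sigma .
\end{equation}
The edges through the apex therefore contribute $aP$ in total, so $P=aP+q$. Put $\varepsilon\coloneqq1-a=q/P$. Then $0\le\varepsilon<1/2$, $b=2+\varepsilon$ and $0<u\le b/2<5/4$. By~\eqref{eq:q} we have $2\varepsilon\le q\le u^2(2+\varepsilon-2u)$, which rearranges to
\begin{equation}\label{eq:upper}
 \varepsilon(2-u^2)\le2u^2(1-u).
\end{equation}

Next apply Lemma~\ref{lem:opt} at vertex $1$. Each other vertex lies together with $1$ in at most three edges of $Q$. Using $2x_jx_k\le x_j^2+x_k^2$ and then $u\le x_1$, we obtain
\begin{align*}
 2P=2a(b-x_1)+2\sum_{jk\colon 1jk\in Q}x_jx_k
 &\le2a(b-x_1)+3(\sigma-x_1^2)\\
 &\le2a(b-u)+3(\sigma-u^2).
\end{align*}
Adding three times~\eqref{eq:apex} eliminates $\sigma$. As $a=1-\varepsilon$ and $b=2+\varepsilon$, the result is
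\[
 16<8P\le2a(b-u)+3(b^2-u^2)=16+\varepsilon(10+\varepsilon+2u)-u(2+3u).
\]
Since $0\le\varepsilon\le1$, it follows that
\begin{equation}\label{eq:lower}
 u(2+3u)<\varepsilon(11+2u).
\end{equation}

Finally, $u<5/4$ gives $2-u^2>0$, so~\eqref{eq:lower} and~\eqref{eq:upper} yield
\[
 u(2+3u)(2-u^2)<2u^2(1-u)(11+2u).
\]
But the left side minus the right side equals $4u(1-2u)^2+u^4$, which is positive. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to find a $3$-graph with more than $t^2/4$ edges whose small subgraphs satisfy the hypotheses of Theorem~\ref{thm:cone}. The selection rule below adapts the random-ordering proof of the Caro--Wei bound for independent sets (see~\cite{AS}). The deletion of small dense sets follows Frankl and R\"odl~\cite{FR}.

\begin{lemma}\label{lem:random}
For each $m$ and all sufficiently large $t$, there is a $3$-graph $Q$ on $t$ vertices such that
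\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Delta_2(Q)\le3$;
\item $Q[U]$ is sparse whenever $|U|\le m$;
\item $|Q|>t^2/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(y)\coloneqq e^{-y}(1+y+y^2/2)$, the probability that a Poisson variable of mean $y$ is at most $2$. Expand $f^3$, discard the terms in $y^5$ and $y^6$, and use $\int_0^\infty y^ke^{-3y}\,dy=k!/3^{k+1}$. This gives
\begin{align*}
 \int_0^\infty f(y)^3\,dy
 &\ge\int_0^\infty e^{-3y}\Big(1+3y+\frac92y^2+4y^3+\frac94y^4\Big)\,dy\\
 &=\frac13+\frac13+\frac13+\frac8{27}+\frac29=\frac{41}{27}>\frac32 .
\end{align*}
We may therefore fix a constant $C$ with $I\coloneqq\int_0^Cf(y)^3\,dy>3/2$. In what follows, $m$ and $C$ are fixed and $t\to\infty$.

Give the triples of a $t$-element set independent labels, each uniform in $[0,t]$. Almost surely the labels are distinct. Let $R$ consist of the triples $e$ such that
\begin{itemize}
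\item the label of $e$ is at most $C$, and
\item for each pair in $e$, at most two triples containing that pair have a smaller label than $e$.
\end{itemize}
Of the triples through a given pair, only the three with the smallest labels can belong to $R$. Hence $\Delta_2(R)\le3$.

Fix a triple $e$. Each of its three pairs lies in $t-3$ other triples, and these three families are disjoint. Given that $e$ has label $y$, the numbers of smaller labels in the three families are thus independent $\Bin(t-3,y/t)$ variables. The Poisson limit and bounded convergence give
\[
 \mathbb P(e\in R)=\frac1t\int_0^C\mathbb P\big(\Bin(t-3,y/t)\le2\big)^3\,dy=\frac{I+o(1)}t .
\]
Consequently $\mathbb E|R|=(I/6+o(1))t^2$.

Call a set of $s$ vertices \emph{bad} if $4\le s\le m$ and it contains at least $s-1$ triples with label at most $C$. The expected number of bad sets is at most
\[
 \sum_{s=4}^mt^s\binom{\binom s3}{s-1}\Big(\frac Ct\Big)^{s-1}=O(t).
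\]
Obtain $Q$ from $R$ by deleting every edge contained in a bad set. Then (i) holds. So does (ii), because sets of two or three vertices never violate sparsity. Each bad set accounts for at most $\binom m3$ deletions, so $\mathbb E|Q|=(I/6+o(1))t^2$. Since $I/6>1/4$, some outcome satisfies (iii) when $t$ is large.
\end{proof}

The last step is the same as in~\cite{LM}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $m$, take $Q$ from Lemma~\ref{lem:random} and let $G\coloneqq\cone(Q)$. Assign weight $1/3$ to the apex and $2/(3t)$ to each of the other $t$ vertices. By (iii),
\[
 \lambda(G)\ge2\binom t2\Big(\frac2{3t}\Big)^2+6|Q|\Big(\frac2{3t}\Big)^3
 =\frac49+\frac{16}{9t^3}\Big(|Q|-\frac{t^2}4\Big)>\frac49 .
\]
On the other hand, a subgraph of $G$ with at most $m$ vertices lies in $\cone(Q[U])$ for some $U$ with $|U|\le m$. By (i), (ii) and Theorem~\ref{thm:cone}, its Lagrangian is at most $4/9$. Lemma~\ref{lem:criterion} completes the proof.
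\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The passage from codegree two to codegree three is what lets the random construction succeed. If we kept only triples that are among the first two through each of their pairs, the integral in Lemma~\ref{lem:random} would become
\[
 \int_0^\infty e^{-3y}(1+y)^3\,dy=\frac{26}{27},
\]
well short of the required $3/2$.

The codegree hypothesis in Theorem~\ref{thm:cone} cannot be dropped altogether. Let $Q$ consist of $k$ triples through one common pair; this $3$-graph is sparse. Give weight $1$ to the apex, $1/3$ to each vertex of the pair, and $4/(3k)$ to each remaining vertex. The total weight is $3$, and $w_{\cone(Q)}$ equals $2+\frac1{27}-\frac8{9k}$. Hence $\lambda(\cone(Q))>4/9$ for $k\ge25$. We have not determined the largest codegree for which Theorem~\ref{thm:cone} remains true.

\section*{Declaration on the use of generative AI}

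This note, including its proofs, was produced by an AI system.

\appendix
\section*{Appendix: an auxiliary proof}

\begin{proof}[Proof of Lemma~\ref{lem:criterion}]
Let $\mathcal F_m$ be the family of $m$-vertex $3$-graphs with Lagrangian greater than $\alpha$. For large $m$ it contains the complete $3$-graph, so it is non-empty. In an $\mathcal F_m$-free $3$-graph, the uniform weighting shows that every $m$-set contains at most $\alpha m^3/6$ edges. Averaging over $m$-sets gives
\[
 \pi(\mathcal F_m)\le\frac{\alpha m^2}{(m-1)(m-2)} .
\]

For a lower bound, take the $3$-graph $G$ provided for this $m$, and a weighting $\mathbf x$ of total weight $1$ with $6w_G(\mathbf x)=\lambda(G)$. Partition $n$ vertices into classes $V_v$ of sizes $x_vn+O(1)$, for $v\in V(G)$. Let $B$ consist of all triples with one vertex in each of $V_i,V_j,V_k$ for some $ijk\in G$. Then $|B|/\binom n3\to\lambda(G)$ as $n\to\infty$.

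Consider an $m$-vertex subgraph $F$ of $B$, and let $W$ be the set of vertices of $G$ whose classes meet $V(F)$. Thus $|W|\le m$. Given a weighting $\mathbf y$ of $F$, summing within each class produces a weighting $\mathbf y'$ of $G[W]$ with the same total weight and with $w_F(\mathbf y)\le w_{G[W]}(\mathbf y')$. Hence $\lambda(F)\le\lambda(G[W])\le\alpha$, and $B$ is $\mathcal F_m$-free. Altogether,
\[
 \alpha<\lambda(G)\le\pi(\mathcal F_m)\le\frac{\alpha m^2}{(m-1)(m-2)} .
\]
The right side tends to $\alpha$ as $m\to\infty$, so every interval $(\alpha,\alpha+c)$ with $c>0$ contains a Tur\'an density.
\end{proof}

\end{document}
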